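\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\sn}{\tilde\nu}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\As}{{\cal A}}

\begin{document}
\title{Two Lifetimes of the Long-Lived BLSSM Sneutrino\\ and Leptonic CP Violation at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the Long-Lived Particles (LLPs) of the $B-L$ Supersymmetric Standard Model (BLSSM) when the Lightest Supersymmetric Particle (LSP) is a right-handed sneutrino, allowing for arbitrary CP phases. We show that the long-lived left-handed sneutrino has two lifetimes. When it decays only to the LSP and a $Z$ boson, their ratio is $\tan^2(\phi/2)$, where $\phi$ is a CP phase of the lepton-number-violating sector. This ratio needs no lepton tag and no resolved oscillation, and it does not depend on the size of the neutrino Yukawa couplings. For real universal soft terms and two heavy right-handed neutrinos, $\phi$ is a relative phase between terms of the seesaw formula. We also obtain the $ZZ$, $Zh$ and $hh$ fractions of sneutrino pairs for any mass splitting. The associated LLP--LSP production through $W$ or $Z$ exchange, proposed earlier with femtobarn rates, is shown to be suppressed by more than twelve orders of magnitude at the lifetimes considered there. The displaced $Z$ signal survives through pair production, in which the first decay follows an exponential law independent of $\phi$.
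\end{abstract}
\maketitle

\section{Introduction}

LLPs allow the Large Hadron Collider (LHC) to probe couplings that are far too small to affect a production rate, since the coupling can be read from a decay length. Displaced vertices with lepton pairs or missing momentum are now searched for over a wide range of lifetimes~\cite{ATLASll,ATLASmet}. Such searches are normally interpreted with one lifetime per particle, and one lifetime measures only the modulus of a coupling.

The BLSSM~\cite{KM} contains a small coupling of this kind. It realizes a type I seesaw at the TeV scale, with neutrino Yukawa couplings $Y_\nu\lesssim10^{-6}$, and its LSP can be a right-handed sneutrino~\cite{DM}. Abdallah, Hammad, Kasem and Khalil~\cite{AHKK} pointed out that a left-handed sneutrino or stau, as the next-to-LSP (NLSP), is then long-lived without being degenerate with the LSP. They assigned one lifetime to each, found macroscopic decay lengths for mass gaps close to $M_Z$ or $M_W$, and quoted cross sections of $1.7$--$9.6$~fb for producing the LLP together with the LSP. Other slepton signals of the model were recently studied in Ref.~\cite{Ezzat}.

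Late decays to right-handed sneutrinos have been considered in several other models~\cite{dGGP,Cerdeno,Banerjee}. The work closest to our aim is that of Cheung, Hall and Pinner~\cite{CHP}, who showed how such decays determine the moduli of the seesaw couplings. The phases are inaccessible in their method, apart from an indirect test of CP conservation. Separately, Majorana neutrino masses are known to induce sneutrino--antisneutrino mixing~\cite{GH,HKK,DHR}. CP violation in this mixing has been discussed through spin asymmetries and tagged time-dependent asymmetries, with broken $R$ parity~\cite{BES,Chun}. Displaced $Z$ and Higgs bosons from a fermion doublet were studied in Ref.~\cite{Calibbi}, and multi-exponential decays of heavy neutrinos in Ref.~\cite{Drewes}.

In this paper we show that the displaced vertices of the BLSSM sneutrino measure a seesaw phase, even if only one right-handed sneutrino is accessible. We borrow two ideas from meson physics. The first is that a mixing phase reduces a width difference and can be measured in untagged samples~\cite{Dunietz,Grossman}. The second is that an antisymmetric pair can decay to two states of equal CP only if CP is violated~\cite{Wolf,BS}. What we add is that the BLSSM sneutrino realizes both effects with a calculable decay matrix. In the mass range of Ref.~\cite{AHKK} this matrix has rank one, so the relative width difference can reach its maximal value and depends on the phase alone. We also correct the production rates of Ref.~\cite{AHKK}, remove its restriction on the mass gap, and determine when the stau is long-lived. All numbers are evaluations of the formulae given; no simulation is used.

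Section~II derives the decay and mass matrices. Section~III treats production at the LHC. The sneutrino and stau signatures are obtained in section~IV, and we conclude in section~V.

\section{Long-lived sleptons in the BLSSM}

The relevant part of the superpotential is
\bea
W&\supset&(Y_\nu)_{\alpha i}\,\hat L_\alpha\!\cdot\!\hat H_2\,\hat N^c_i+\tfrac12(Y_N)_i\,\hat\chi_1\hat N^c_i\hat N^c_i\nonumber\\
&&-\,\mu\,\hat H_1\!\cdot\!\hat H_2+\mu'\hat\chi_1\hat\chi_2 .
\eea
The right-handed neutrinos have masses $M_i=(Y_N)_i\langle\chi_1\rangle>0$. We use $v=174$~GeV and $v_2=v\sin\beta$. The lightest slepton doublet $\tilde L=(\sn,\tilde\tau_L)$ is taken to have tau flavor, with Yukawa couplings $Y_i=(Y_\nu)_{\tau i}$ and soft trilinear couplings $T_i={\cal O}(Y_\nu)$.

The right-handed sneutrinos contain six real mass eigenstates $S_k$ with masses $m_k$,
\be
\tilde N_i=\frac1{\sqrt2}\sum_{k=1}^6V_{ik}S_k ,
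\ee
where $V$ is complex. The LSP is $S\equiv S_1$. We denote its mass by $m_S$, the mass of $\sn$ by $m$, and the gap by $\Delta=m-m_S$.

We work at tree level and to the lowest non-vanishing order in $Y_\nu$, with the following assumptions.
\begin{enumerate}
\item $R$ parity is conserved and $\sn$ is the NLSP. It is not accidentally degenerate with another sneutrino. The stau NLSP is treated in section~IV\,B.
\item $M_i>\Delta$. Otherwise $B-L$ gaugino exchange can give $\sn\to\nu NS$ with no Yukawa suppression.
\item The extra Higgs bosons and the $Z'$ are heavy, and gauge kinetic mixing is neglected.
\end{enumerate}
The soft terms may be complex and may mix the right-handed generations.

The soft terms and the $F$ terms of $N^c$ and $H_2$ give the potential
\bea
{\cal V}&\supset&(\tilde L\!\cdot\!H_2)(T_i\tilde N_i+Y_iM_i\tilde N_i^*)\nonumber\\
&&-\,\mu^*Y_i(H_1^\dagger\tilde L)\tilde N_i+{\rm h.c.}
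\eea
Projecting on the light Higgs doublet $H$, this becomes $(\tilde L\cdot H)\sum_ka_kS_k+{\rm h.c.}$, with
\be
a_k=\frac{\sin\beta}{\sqrt2}\sum_i\left[(T_i-\mu^*Y_i\cot\beta)V_{ik}+Y_iM_iV^*_{ik}\right].
\label{ak}
\ee
Because $S$ is real, it couples to the doublet through the single number $a_1$. We rephase $\tilde L$ so that $a\equiv a_1>0$ and write
\be
\sn=\frac{\sn_h+i\sn_Z}{\sqrt2}.
\ee
In unitary gauge the coupling is then $a(\sqrt2v+h)\,\sn_hS$. Only $\sn_h$ mixes with the LSP. It contains the LSP eigenstate with coefficient $-\theta$, where
\be
\theta=\frac{\sqrt2\,va}{m^2-m_S^2}.
\label{theta}
\ee

The $Z$ boson couples to the current $\frac12g_Z(\sn_h\partial_\mu\sn_Z-\sn_Z\partial_\mu\sn_h)$, with $g_Z^2=2M_Z^2/v^2$. It follows that \emph{only $\sn_Z$ decays to $ZS$, and only $\sn_h$ decays to $hS$}, whatever the phases in eq.~(\ref{ak}). The neutral LLP of Ref.~\cite{AHKK} corresponds to $\sn_Z$.

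The amplitude for $\sn_Z\to ZS$ is $g_Z\theta\,\epsilon\cdot P$, where $P$ is the parent momentum. For a vector boson of squared mass $q^2$ it gives the width $g_Z^2\theta^2p^3/(8\pi q^2)$, where
\be
p(q^2)=\frac{\sqrt{(\Delta^2-q^2)\left[(m+m_S)^2-q^2\right]}}{2m}.
\label{p}
\ee
The amplitude for $\tilde\tau_1\to WS$ is $gc_\tau\theta\,\epsilon\cdot P$, where $c_\tau$ is the $\tilde\tau_L$ component of the lighter stau. Attaching the decay of $V=Z,W$ to massless fermions, we find
\be
\Gamma_Z=\frac{\theta^2I_Z}{4\pi v^2},\qquad \Gamma_W=\frac{c_\tau^2\theta^2I_W}{4\pi v^2},
\label{GZ}
\ee
\be
I_V=\int_0^{\Delta^2}\frac{dq^2}{\pi}\frac{M_V\gamma_V\;p^3(q^2)}{(q^2-M_V^2)^2+M_V^2\gamma_V^2}.
\label{IV}
\ee
Here $\gamma_V$ is the total width of $V$, and the stau mass replaces $m$ in $I_W$. Above threshold, $I_V\simeq p^3(M_V^2)$.

The $h\sn_hS$ vertex has two parts. One is $a$. The other is $-\theta$ times the $D$-term coupling $\partial m^2/\partial h=M_Z^2\cos2\beta/(\sqrt2v)$. Hence
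\be
\Gamma_h=\frac{a^2\,p(m_h^2)}{8\pi m^2}\left(1-\frac{M_Z^2\cos2\beta}{m^2-m_S^2}\right)^2 .
\label{Gh}
\ee
In the basis $(\sn_h,\sn_Z)$ the decay matrix is ${\rm diag}(\Gamma_h,\Gamma_Z)$. We define
\be
\Gb=\frac{\Gamma_Z+\Gamma_h}{2},\qquad\rho=\frac{\Gamma_Z-\Gamma_h}{\Gamma_Z+\Gamma_h}.
\ee
The coupling $a$ cancels in $\rho$, which depends only on $m$, $m_S$ and $\tan\beta$. For $\Delta<m_h$ we have $\rho=1$, up to small corrections discussed below.

We next need the mass matrix. At second order, the mixing terms $v(a_k\sn+{\rm h.c.})S_k$ generate
\be
\sum_k\frac{v^2(a_k\sn+a_k^*\sn^*)^2}{2(m^2-m_k^2)} .
\ee
Apart from a common mass shift, this is the lepton-number-violating term $\frac12b\,\sn^2+{\rm h.c.}$, where
\be
b=v^2\sum_{k=1}^6\frac{a_k^2}{m^2-m_k^2}\equiv m\,\delta\,e^{i\phi}.
\label{b}
\ee
In an arbitrary phase convention $\phi=\arg(b\,a_1^{*2})$, and CP conservation requires $\sin\phi=0$. The evolution in proper time is $U(t)=e^{-i{\cal H}t}$, with
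\be
{\cal H}=\frac\delta2(\sigma_3\cos\phi-\sigma_1\sin\phi)-\frac i2\Gb(1-\rho\,\sigma_3).
\label{H}
\ee
The decay matrix involves only the LSP, whereas the mass matrix involves all six $S_k$. The angle between their principal axes is $\phi/2$.

To relate $\phi$ to the seesaw, write the $\tau\tau$ entry of the light neutrino mass matrix as
\be
m_{\tau\tau}=\sum_{i=1}^3m^{(i)},\qquad m^{(i)}=-\frac{v_2^2Y_i^2}{M_i}.
\ee
For this purpose only, let $T_i=A_\nu Y_i$ with $X=A_\nu-\mu^*\cot\beta$ real, and let the right-handed mass terms be real and generation diagonal. Then $\tilde N_i=(S_{i+}+iS_{i-})/\sqrt2$, and eq.~(\ref{ak}) gives
\be
v^2a_{i\pm}^2=\mp\tfrac12\,m^{(i)}M_i(X\pm M_i)^2 .
\label{apm}
\ee
Therefore $b=\sum_if_im^{(i)}$, with the real coefficients
\be
f_i=\frac{M_i}2\left[\frac{(X+M_i)^2}{m_{i+}^2-m^2}-\frac{(X-M_i)^2}{m_{i-}^2-m^2}\right].
\ee
For universal soft terms $m_{i\pm}^2=M_i^2+m_0^2\pm BM_i$. At large $M_i$ one finds $f_i\to2X-B$, which reproduces the splitting of Ref.~\cite{GH}. Thus $f_2=f_3\equiv f$ if $N_2$ and $N_3$ are degenerate, or in the limit where both are heavy. In either case $b=fm_{\tau\tau}+(f_1-f)m^{(1)}$. With $S=S_{1-}$, as in Ref.~\cite{AHKK}, we obtain
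\be
\phi\simeq\arg\frac{m_{\tau\tau}}{m^{(1)}}\ \ ({\rm mod}\ \pi),\qquad\delta\simeq\frac{|fm_{\tau\tau}|}{m}.
\label{seesaw}
\ee
The error on $\phi$ is at most $\arcsin|(f_1-f)m^{(1)}/(fm_{\tau\tau})|$, which vanishes as $m^{(1)}\to0$. For a normal hierarchy $|m_{\tau\tau}|\simeq0.02$--$0.03$~eV. We then expect $\delta\gtrsim10^{-2}$~eV, unless $|f|$ is much smaller than $m$.

As an example, take $m=500$~GeV, $m_S=390$~GeV, $M_1=1$~TeV and $X=0$. Then $p(M_Z^2)=54.5$~GeV. In the narrow-width limit eqs.~(\ref{GZ}) and (\ref{apm}) give $\Gamma_Z=0.044\,|m^{(1)}|$, or
\be
\frac{\hbar c}{\Gamma_Z}\simeq4.5~{\rm cm}\times\frac{10^{-4}~{\rm eV}}{|m^{(1)}|}.
\ee
Oscillation data put no lower limit on $|m^{(1)}|$, since two right-handed neutrinos suffice to fit them. A long lifetime therefore does not require $\Delta\simeq M_Z$. Even for $m_S\to0$, both widths reach only about $a^2/(16\pi m)=0.66\,|m^{(1)}|$. For $|m^{(1)}|=10^{-5}$~eV the decay length exceeds 1~cm at every $\Delta$.

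Two kinds of decay have been left out of eq.~(\ref{H}). The first is virtual Higgs exchange for $\Delta<m_h$. It replaces $p(m_h^2)$ in eq.~(\ref{Gh}) by
\be
\int_0^{\Delta^2}\frac{dq^2}\pi\frac{\sqrt{q^2}\,\gamma_h(q^2)\,p(q^2)}{(m_h^2-q^2)^2}\le\frac{\Delta\,\gamma_h}{2\sqrt{m_h^2-\Delta^2}},
\ee
where we used $p^2\le\Delta^2-q^2$ and $\gamma_h(q^2)\le\gamma_h=4.1$~MeV. In our example this gives $\Gamma_h/\Gamma_Z<3\times10^{-4}$.

The second is the decay to $S$ and two leptons through a neutralino or chargino of mass $m_\chi$, for which we give only an estimate. Each amplitude is at most of order $g|Y_1|\Delta/(m_\chi-m)$, if $N_1$ couples comparably to the three flavors. The phase-space factor multiplying its square is below $\Delta^3/(192\pi^3m^2)$. For $m_\chi=1$~TeV this amounts to about $10^{-5}\,\Gamma_Z$ per diagram. Section~IV bounds the effect of any such extra width on the determination of $\phi$.

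\section{BLSSM long-lived particle production at the LHC}

We first consider the processes of Ref.~\cite{AHKK}, $pp\to Z^*\to\sn S$ and $pp\to W^*\to\tilde\tau_1S$. They use the same vertices as the decays. Their cross sections are thus $\theta^2$ and $c_\tau^2\theta^2$ times a Drell--Yan cross section of ordinary gauge strength, and the lifetime limits these factors.

Let $\Delta\ge M_V$, as required in Ref.~\cite{AHKK}. For $q^2\le M_V^2$, eq.~(\ref{p}) implies
\be
p\ge\frac\Delta2\left(1-\frac{q^2}{\Delta^2}\right)\ge\frac{M_V}2\left(1-\frac{q^2}{M_V^2}\right).
\ee
Inserting this in eq.~(\ref{IV}) and integrating up to $M_V^2$,
\be
I_V\ge\frac{M_V^2\gamma_V}{16\pi}\left[1-\frac{\gamma_V^2}{M_V^2}\ln\left(1+\frac{M_V^2}{\gamma_V^2}\right)\right].
\ee
Numerically, $I_Z>400~{\rm GeV}^3$ and $I_W>260~{\rm GeV}^3$, even exactly at threshold.

For a stau of lifetime $\tau$ we have $\Gamma_W\le1/\tau$. For the sneutrino, $\Gamma_Z\le2/\tau$ holds if $\tau$ is the lifetime of $\sn_Z$ at $\phi=0$. It also holds at any $\phi$ if $\tau$ is the shorter lifetime, because the two widths add up to $\Gamma_Z+\Gamma_h$. Equation~(\ref{GZ}) now gives
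\be
\theta^2,\ c_\tau^2\theta^2<4\times10^{-13}\,\frac{1~{\rm m}}{c\tau},
\label{bound}
\ee
for the sneutrino and the stau, respectively.

The four benchmarks of Ref.~\cite{AHKK} have $c\tau\ge0.85$~m, so the suppression factor is below $5\times10^{-13}$. A signal of $1.7$~fb would need an unsuppressed electroweak cross section above 3~mb, about $10^4$ times that of inclusive $W$ production. In the neutral channel the photon does not couple, and the $Z'\sn S$ vertex is again of first order in $Y_\nu$. We conclude that the quoted rates cannot be reconciled with the quoted lifetimes.

Pair production is not suppressed. The $Z$ and the $Z'$ both couple to $\sn_h\partial_\mu\sn_Z-\sn_Z\partial_\mu\sn_h$. For any two outgoing momenta, this current creates the internal state
\be
|\Psi\rangle=\frac1{\sqrt2}\Big(|\sn_h\rangle|\sn_Z\rangle-|\sn_Z\rangle|\sn_h\rangle\Big).
\label{singlet}
\ee
QCD radiation does not act on these labels. We call such pairs direct.

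Their rate follows from the known slepton rate. We neglect the $Z'$ and terms of order $M_Z^2/(4m^2)$. For either member of the doublet, the partonic cross section is then a common factor times
\be
\sum_{q_L,q_R}\left(T_3T_3^q-\tfrac12Y^q\tan^2\theta_W\right)^2 ,
\ee
where $T_3^q$ and $Y^q$ are the quark isospin and hypercharge. With $\tan^2\theta_W=0.30$, the ratio of $\sn\sn^*$ to $\tilde\tau_L\tilde\tau_L^*$ production is $0.71$ for up-type quarks and $1.47$ for down-type quarks. The hadronic ratio lies between these values for any parton densities.

At $\sqrt s=13$~TeV, one generation of left-handed charged sleptons of mass 500~GeV has a cross section of $0.47\pm0.03$~fb~\cite{ATLASxs}. Hence
\be
\sigma(pp\to\sn\sn^*)\simeq0.3\text{--}0.7~{\rm fb}\quad(m=500~{\rm GeV}),
\ee
which is one to two thousand direct pairs in $3~{\rm ab}^{-1}$.

Further sneutrinos come from $\tilde\tau\sn^*$, $\tilde\tau^*\sn$ and $\tilde\tau\tilde\tau^*$ production, followed by $\tilde\tau\to\sn W^*$. These cascade pairs are in the product state $|\sn\rangle|\sn^*\rangle$. We denote the fraction of direct pairs by $F$. It is a ratio of gauge cross sections and does not depend on $Y_\nu$ or $\phi$.

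\section{BLSSM long-lived signatures at the LHC}

\subsection{Long-lived sneutrino signature}

We begin with the lifetimes. The eigenvalues of eq.~(\ref{H}) are $-i\Gb/2\pm(\omega+i\eta)/2$, where we choose $\eta\ge0$ and
\be
\omega^2-\eta^2=\delta^2-\rho^2\Gb^2,\qquad\omega\eta=\delta\rho\Gb\cos\phi .
\label{eig}
\ee
The short and long lifetimes are $\tau_s=1/(\Gb+\eta)$ and $\tau_\ell=1/(\Gb-\eta)$. Their asymmetry is
\be
\As\equiv\frac{\tau_\ell-\tau_s}{\tau_\ell+\tau_s}=\frac\eta\Gb .
\ee
Each width is the expectation value of the decay matrix in an eigenvector of ${\cal H}$. It therefore lies between $\Gamma_h$ and $\Gamma_Z$, so that $\As\le|\rho|$. Eliminating $\omega$ from eq.~(\ref{eig}) gives
\be
\rho^2\cos^2\phi=\As^2\left[1-(\rho^2-\As^2)\frac{\Gb^2}{\delta^2}\right].
\label{exact}
\ee
Since $0\le\As^2(\rho^2-\As^2)\le\rho^4/4$, for $\rho\ne0$ we have
\be
0\le\frac{\As^2}{\rho^2}-\cos^2\phi\le\frac{\rho^2\Gb^2}{4\delta^2}.
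\label{ineq}
\ee
For $c\tau_s\ge1$~mm and $\delta\ge10^{-2}$~eV the right-hand side is below $10^{-4}$. The long lifetime itself makes the unknown splitting $\delta$ drop out.

In particular, for $\Delta<m_h$ and $\delta\gg\Gb$,
\be
\boxed{\ \frac1{\tau_s}+\frac1{\tau_\ell}=\Gamma_Z,\qquad\frac{\tau_s}{\tau_\ell}=\tan^2\frac\phi2\ }
\label{main}
\ee
with $\phi$ folded into $[0,\pi/2]$, since only $|\cos\phi|$ is determined. This is our main result. The sum of the widths measures the coupling to the LSP. Their ratio measures the CP phase, with no input from $\tan\beta$, the masses or the size of the couplings. The existence of CP violation can be inferred with no assumption on $\delta$: for $\rho=1$, eq.~(\ref{ineq}) gives
\be
\sin^2\phi\ge\frac{4\tau_s\tau_\ell}{(\tau_s+\tau_\ell)^2}.
\ee

Under the conditions of eq.~(\ref{seesaw}), the lifetime ratio gives the phase of one term of the seesaw formula relative to the sum. Suppose in addition that $N_1$ alone generates the lightest neutrino mass $m_{\nu_1}$. Then $m^{(1)}=m_{\nu_1}U_{\tau1}^{*2}$, where $U_{\tau1}$ is an element of the lepton mixing matrix, and
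\be
\As\simeq\left|\cos\arg\left(m_{\tau\tau}U_{\tau1}^2\right)\right| .
\ee
This depends on the Majorana phase of the lightest neutrino at order one, however small $m_{\nu_1}$ is. In neutrinoless double beta decay the same phase enters multiplied by $m_{\nu_1}$. Here $m_{\nu_1}$ only sets the overall decay length.

The result is stable when our assumptions are relaxed.
\begin{itemize}
\item Let other channels add a positive decay matrix of trace $\varepsilon\Gamma_Z$ to the case $\rho=1$. For $\delta\gg\Gb$ the two widths are the diagonal elements in the mass basis. They increase by non-negative amounts whose sum is $\varepsilon\Gamma_Z$, so $\As$ changes by at most $2\varepsilon$. The estimates of section~II indicate $\varepsilon\lesssim10^{-3}$ in our example.
\item The decay to $ZS$ has a single partial wave. Its tree-level decay matrix is therefore real and of rank one for any Higgs sector and any kinetic mixing. Equation~(\ref{main}) then holds with $\sn_Z$ defined as the state that decays.
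\item If several $S_k$ are lighter than $\sn$, each adds a decay matrix of the same form, rotated by $\arg a_k$. Equation~(\ref{exact}) holds with $\Gb=\sum_k\Gb_k$, $\rho\Gb e^{i\chi}=\sum_k\rho_k\Gb_ke^{2i\arg a_k}$ and $\phi=\arg b-\chi$. In this case $\rho$ also depends on ratios of couplings.
\end{itemize}

We now turn to the distribution of the vertices. One member of a direct pair has the density matrix $\frac12\mathbb I$. With $w=\omega+i\eta$, we can write
\be
U=e^{-\Gb t/2}\left[\cos\frac{wt}2-i\,\mathbf n\cdot\boldsymbol\sigma\,\sin\frac{wt}2\right],
\ee
where $\mathbf n\cdot\mathbf n=1$ and $\mathbf n^*\!\cdot\mathbf n=(\delta^2+\rho^2\Gb^2)/|w|^2$. The survival probability is
\be
\tfrac12{\rm tr}\,U^\dagger U=e^{-\Gb t}\left[(1+\zeta)\cosh\eta t-\zeta\cos\omega t\right],
\ee
with $\zeta=(\rho^2\Gb^2-\eta^2)/|w|^2$. For $\delta\gg\Gb$, $\zeta$ vanishes and this reduces to
\be
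\tfrac12\left(e^{-t/\tau_s}+e^{-t/\tau_\ell}\right).
\label{surv}
\ee
Cascade sneutrinos obey eq.~(\ref{surv}) as well. In this limit the eigenvectors of ${\cal H}$ are real and orthogonal, so $\sn$ and $\sn^*$ overlap equally with both. All production modes can therefore be used, without tagging.

Table~\ref{tab} evaluates eq.~(\ref{surv}) in the two regions used in Ref.~\cite{AHKK}. At fixed masses and fixed $\Gamma_Z$, the phase changes the yield in the outer region by a factor of about 100. An experimental fit must also fold in the boost distribution, which is the same for both components.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\phi$&$c\tau_s$ [cm]&$c\tau_\ell$ [cm]&$0.1$--$0.5$ m&$0.5$--$5$ m\\
\hline
$0$&$10$&$\infty$&$0.36$&$0.007$\\
$\pi/6$&$10.7$&$149$&$0.60$&$0.69$\\
$\pi/3$&$13.3$&$40$&$0.94$&$0.31$\\
$\pi/2$&$20$&$20$&$1.05$&$0.16$\\
\hline
\end{tabular}
\caption{Decay lengths and mean number of decays per pair in two ranges of flight distance. We take $\rho=1$, $\hbar c/\Gamma_Z=10$~cm, $\delta\gg\Gb$ and sneutrino momenta equal to $m$. No efficiencies are included.}
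\label{tab}
\end{table}

Equation~(\ref{surv}) implies $\langle t^2\rangle/(2\langle t\rangle^2)-1=\As^2$. For a single exponential of unit mean, the linearized fluctuation of this statistic is the sample mean of $t^2/2-2t+1$, which has unit variance. An ideal detector thus needs about $9/\As^4$ decays to reject a single lifetime at three standard deviations. This is about 140 decays for $\rho=1$ and $\phi=\pi/3$.

The two vertices of a direct pair are correlated. Since $(U\otimes U)|\Psi\rangle=\det U\,|\Psi\rangle$, the probability that both sneutrinos survive to proper time $t$ is
\be
|\det U(t)|^2=e^{-(\Gamma_Z+\Gamma_h)t}
\label{first}
\ee
for all $\delta$ and $\phi$. For $\Delta<m_h$, the first decay in each pair is therefore a displaced $Z$ with lifetime $1/\Gamma_Z$. If CP is conserved, the partner lives much longer and typically escapes. This recovers the topology of Ref.~\cite{AHKK}, one displaced $Z$ plus missing momentum, at a gauge-strength rate.

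The state~(\ref{singlet}) is antisymmetric in every basis, so each direct pair has one short-lived and one long-lived member. In cascade pairs the two decays are independent. For $\delta\gg\Gb$ the decay times thus obey
\be
\langle t_1t_2\rangle-\langle t\rangle^2=-\frac F4(\tau_\ell-\tau_s)^2 .
\ee
A mixture of unrelated LLPs, each produced in identical pairs, gives instead the variance of their lifetimes, which is positive. The sign distinguishes our signal from two species with one lifetime each.

For $\Delta\gg m_h$, $\rho$ is small and the two lifetimes approach each other. The phase can then be read from the final states. For $\Gamma_h,\Gamma_Z>0$, the probability that a sneutrino eventually gives a $Z$ is the expectation value of
\be
E=\Gamma_Z\int_0^\infty dt\,U^\dagger\Pi_ZU\equiv\begin{pmatrix}e_h&z\\z^*&e_Z\end{pmatrix},
\ee
where $\Pi_Z$ projects on $\sn_Z$. Integrating the time derivative of $U^\dagger\Pi_ZU$ gives $i({\cal H}^\dagger E-E{\cal H})=-\Gamma_Z\Pi_Z$. With $\kappa=-\frac12\delta\sin\phi$, its components are
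\bea
&&\Gamma_he_h=\Gamma_Z(1-e_Z)=2\kappa\,{\rm Im}\,z,\label{L1}\\
&&(\Gb-i\delta\cos\phi)\,z=i\kappa\,(e_Z-e_h).\label{L2}
\eea
Let $r=(1+\rho)/2$. The first equality in eq.~(\ref{L1}) is solved by $e_h=\xi r$ and $1-e_Z=\xi(1-r)$, so that $e_Z-e_h=1-\xi$. Inserting $z$ from eq.~(\ref{L2}) in the second equality,
\be
r(1-r)\,\xi=\frac{\kappa^2(1-\xi)}{\Gb^2+\delta^2\cos^2\phi}.
\ee
It follows that $|z|^2=r(1-r)\xi(1-\xi)$ and
\be
\xi=\frac{\delta^2\sin^2\phi}{\delta^2\sin^2\phi+(1-\rho^2)(\Gb^2+\delta^2\cos^2\phi)}.
\label{xi}
\ee
For a direct pair, $P_{ZZ}=\langle\Psi|E\otimes E|\Psi\rangle=\det E$, and likewise $P_{hh}=\det(1-E)$. We obtain
\be
P_{ZZ}=\xi r^2,\qquad P_{hh}=\xi(1-r)^2,
\label{pairs}
\ee
and $P_{Zh}=1-P_{ZZ}-P_{hh}$.

A direct pair therefore always decays to $Zh$, unless both lepton number and CP are violated. If they are, $P_{ZZ}/P_{hh}=\Gamma_Z^2/\Gamma_h^2$ for any $\delta$ and $\phi$. For $\delta\gg\Gb$, eqs.~(\ref{exact}) and (\ref{xi}) combine into
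\be
(1-\As^2)(1-\rho^2\xi)=1-\rho^2 ,
\ee
which tests the lifetimes against the final-state fractions without knowledge of $\phi$.

A cascade sneutrino gives a $Z$ with probability $\frac12(1+\rho\xi)\pm{\rm Im}\,z$, and eqs.~(\ref{L1}) and (\ref{xi}) imply $|{\rm Im}\,z|\le\Gb/(2\delta)$. For $\delta\gg\Gb$ the full sample thus has
\be
P_{ZZ}=F\xi r^2+\frac{1-F}4(1+\rho\xi)^2 .
\ee
At $\rho=0$ this equals $(1-F\cos^2\phi)/4$. The dependence on the phase remains when the lifetimes coincide, although it is diluted by $F$.

\subsection{Long-lived stau signature}

The stau has one lifetime, and its width~(\ref{GZ}) does not depend on $\phi$. Whether it is long-lived depends on the splitting $d=m_{\tilde\tau_1}-m$, because decays within the doublet are of gauge strength.

For $0<d\ll M_W,m$, eq.~(\ref{IV}) with $\Delta\to d$ gives $I_W=2\gamma_Wd^5/(5\pi M_W^3)$. We replace $\gamma_W$ by the electronic width $G_FM_W^3/(6\sqrt2\pi)$, set $\theta=1$, and sum over the two real sneutrinos. The result is
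\be
\Gamma(\tilde\tau_1\to\sn e\bar\nu_e)=\frac{c_\tau^2G_F^2d^5}{15\pi^3}.
\ee
For $d<0$ the same formula, with $|d|$, describes the decay of $\sn$ to the stau. The heavier of the two particles therefore has
\be
c\tau<\frac{0.7~{\rm mm}}{c_\tau^2}\left(\frac{1~{\rm GeV}}{|d|}\right)^5 .
\label{stau}
\ee
A mostly left-handed stau and the sneutrino can both travel more than 1~mm only if $|d|\lesssim1$~GeV.

The soft mass and the $B-L$ $D$ term are common to the doublet. Hence the $LL$ entry of the stau mass matrix is $m^2+m_\tau^2-M_W^2\cos2\beta$. Without left-right mixing, $\tan\beta\ge2$ and $m\le1$~TeV give $d>1.9$~GeV, and so $c\tau<30~\mu$m. A purely left-handed stau is not an LLP in this range, however small $Y_\nu$ is. It supplies the cascade sneutrinos of section~III.

The stau is lighter than the sneutrino when its squared-mass matrix minus $m^2$ has a negative eigenvalue. The $LL$ entry of this difference is positive, so the condition is a negative determinant:
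\be
m_\tau^2|X_\tau|^2>(m_\tau^2-M_W^2\cos2\beta)(m_R^2-m^2).
\ee
Here $m_R^2$ is the $RR$ entry and $m_\tau X_\tau$ is the off-diagonal entry. When this holds, the slow, high-momentum tracks of Ref.~\cite{AHKK} are the appropriate signature. By eq.~(\ref{bound}), they are produced in pairs.

\section{Conclusions}

We have shown that the long-lived left-handed sneutrino of the BLSSM is a two-state system. One real component decays to the LSP and a $Z$ boson, the other to the LSP and a Higgs boson, and the seesaw mixes them. When the Higgs channel is closed, the displaced vertices follow two exponentials of equal weight, with $\tau_s/\tau_\ell=\tan^2(\phi/2)$. When it is open, the same phase fixes the $ZZ$, $Zh$ and $hh$ fractions through eq.~(\ref{pairs}). NLSP decays, which were known to measure the moduli of seesaw couplings, can thus measure a phase as well.

We have also shown that the lifetime excludes observable LLP--LSP production through $W$ or $Z$ exchange. The displaced $Z$ signal arises from pair production, with a direct cross section of $0.3$--$0.7$~fb at $m=500$~GeV, and it does not need a mass gap close to $M_Z$.

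The phase is determined only up to $\phi\to-\phi$ and $\phi\to\pi-\phi$. Its identification with a neutrino phase needs the conditions stated for eq.~(\ref{seesaw}); in general it also contains soft phases. We have not computed detector efficiencies, backgrounds, present exclusion limits or the LSP relic density, so we do not claim a discovery reach. Establishing one requires repeating searches such as Refs.~\cite{ATLASll,ATLASmet} with the two correlated lifetimes derived here.

\end{document}
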